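# Bochner's theorem in several variables: Askey–Wilson diagrams and Jordan algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the orthogonal polynomials that satisfy a second-order equation with eigenvalues depending only on the total degree, at both ends of the Askey scheme. For Askey–Wilson difference operators the solutions are indexed by paths, cycles and forests. The paths give the Gasper–Rahman polynomials. For differential operators, which is the Krall–Sheffer problem, the solutions are indexed by Jordan algebras with an invariant form.

## 1. The problem and the results

Let $\mathcal P=\mathbb C[x_1,\dots,x_d]$, and let $\mathcal P_n$ be the subspace of total degree at most $n$. Following Krall and Sheffer, call a linear operator $L$ on $\mathcal P$ *admissible* if there are distinct numbers $\lambda_n$ with $(L-\lambda_n)\mathcal P_n\subset\mathcal P_{n-1}$. Then $\mathcal P_n=V_0\oplus\dots\oplus V_n$, where $V_n$ is the $\lambda_n$-eigenspace. Let $\sigma:\mathcal P\to V_0=\mathbb C$ be the projection. We call $L$:

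- *orthogonal* if the $V_n$ are mutually orthogonal and nondegenerate for the form $\sigma(fg)$ (no other normalized functional can have this property);
- *positive* if, in addition, $L$ is real and this form is positive definite on real polynomials;
- *tridiagonal* if $x_iV_n\subset V_{n-1}+V_n+V_{n+1}$ for all $i,n$.

Orthogonal operators are tridiagonal, because $x_iV_n$ is orthogonal to $\mathcal P_{n-2}$.

### Previous results

For $d=1$ the classification is due to Bochner [1] for differential operators and to Grünbaum and Haine [8] for Askey–Wilson operators.

Gasper and Rahman [7] constructed multivariable Askey–Wilson polynomials. Iliev [9] found an admissible $q$-difference operator for them and asked for a classification of multivariable orthogonal polynomials satisfying $q$-difference equations. Iliev and Xu [10] had treated ordinary difference operators on linear lattices.

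Krall and Sheffer [13] classified the differential case for $d=2$ in 1967. Bakry, Orevkov and Zani [2] solved a broader problem, also for $d=2$. In September 2026, Xu [16] recorded that no classification was known for $d\ge3$. He constructed further examples and suggested that his list was complete, at least for $d=3$.

Jordan algebras occur in related characterizations of Wishart laws [3] and in the recent classification of 1-Meixner random vectors [4]. These are close to case (I) of Theorem 2(b) below, and I claim no priority for that case.

### Askey–Wilson operators

Fix $q>0$, $q\ne1$. Put $p=\sqrt q$, $x_i=z_i+z_i^{-1}$, $\mathbf 1=(1,\dots,1)$ and $|\mu|=\sum\mu_i$. An *Askey–Wilson operator* is an operator on $\mathcal P$ of the form
$$L=\sum_{\nu\in\{-1,0,1\}^d}C_\nu(z)T^\nu,\qquad T^\nu f(z)=f(q^\nu z),$$
with arbitrary rational coefficients. Its *symbol* is
$$F=C_{\mathbf 1}\prod_i(1-z_i^2)(1-qz_i^2).$$

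A *diagram* is a loopless multigraph on $\{1,\dots,d\}$ with black and white vertices, and with *legs* attached to some vertices. Each edge and leg has a label $a\in\mathbb C^*$. An edge is *thin* if both its ends are black, and *thick* otherwise. The symbol and weight of a diagram are the products of the following factors. As usual, $\pm$ means a product over all signs, and weights are used only for $q<1$.

| Part | Factor of $F$ | Factor of $w$ |
|---|---|---|
| white vertex $i$ | $1$ | $(z_i^{\pm2};q)_\infty$ |
| black vertex $i$ | $1-qz_i^2$ | $(z_i^{\pm2};q^2)_\infty$ |
| leg at $i$ | $1-az_i$ | $1/(az_i^{\pm1};q)_\infty$ |
| thick edge $ij$ | $(1-az_iz_j)(1-aqz_iz_j)$ | $1/(az_i^{\pm1}z_j^{\pm1};q)_\infty$ |
| thin edge $ij$ | $1-az_iz_j$ | $1/(az_i^{\pm1}z_j^{\pm1};q^2)_\infty$ |

The *allowed* diagrams are:

- **Paths:** a white path with two legs at each end, or a black path with one leg at each end.
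- **Cycles:** a white cycle or a black cycle, of length $d\ge2$, without legs.
- **Forests:** each tree either is white and has at most three legs, or has a nonempty connected set of black vertices and at most one leg.

**Theorem 1.** Let $d\ge1$.

**(a)** Let $L$ be an admissible Askey–Wilson operator. After rescaling $L$, adding a constant, and possibly replacing $q$ by $q^{-1}$, we have $\lambda_n=q^{-n}+\beta q^n$. If $L$ is tridiagonal, in particular if it is orthogonal, then it is determined by its symbol. This symbol is that of an allowed path or cycle if $\beta\ne0$, and of an allowed forest if $\beta=0$.

**(b)** Conversely, let $F$ be the symbol of an allowed diagram, and let $\beta q^d$ be its coefficient of $(z_1\cdots z_d)^4$. If $\beta\notin\{q^{-1},q^{-2},\dots\}$, then $F$ is the symbol of a tridiagonal admissible operator with $\lambda_n=q^{-n}+\beta q^n$.

**(c)** If $q<1$ and all labels lie in $(-1,1)$, this operator is positive, and $\sigma$ is normalized integration against $w$ on the torus $|z_i|=1$.

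White paths give exactly the Gasper–Rahman weights [7, (2.3)]. Black paths and cycles give weights of white paths and cycles in base $q^2$. Thus the top level $\beta\ne0$ has exactly two families: the Gasper–Rahman family and a cyclic family. For $d=2,3$ the cyclic weights appear as probability densities in Szabłowski [14]. Section 3.4 gives an explicit orthogonal basis for every $d$.

### Differential operators

A second-order differential operator with $L1=0$ is determined by $Lu$ and $\Gamma(u,v)$ for $u,v\in\mathcal P_1$, where
$$\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big).$$

A *metrized Jordan algebra* $(J,B)$ is a finite-dimensional commutative algebra, not necessarily unital, with a nondegenerate symmetric bilinear form $B$, such that
$$[R_v,R_{v\circ v}]=0,\qquad B(u\circ v,w)=B(u,v\circ w).$$
Here $R_vu=v\circ u$. Define two operators by the following formulas for $u,v\in J$.

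**Type I.** On $\mathcal P=\operatorname{Sym}J$, put
$$Lu=-u,\qquad \Gamma(u,v)=u\circ v+B(u,v).$$
Then $\lambda_n=-n$.

**Type II.** Suppose $J$ has a unit $e$ and $\kappa=B(e,e)\notin\{0,-1,-2,\dots\}$. On $\mathcal P=(\operatorname{Sym}J)/(e-1)$, put
$$Lu=B(e,u)-\kappa u,\qquad \Gamma(u,v)=u\circ v-uv.$$
Then $\lambda_n=-n(n+\kappa-1)$.

A simple complex or simple Euclidean Jordan algebra has a rank $r$, a Peirce constant $\alpha$, a trace and a determinant. Its invariant forms are $B(u,v)=\gamma\operatorname{tr}(u\circ v)$ with $\gamma$ a scalar [5].

**Theorem 2.** Consider admissible second-order differential operators in $d\ge1$ variables, up to affine changes of variables, rescaling and addition of constants.

**(a)** The orthogonal operators are exactly those of types I and II, with $J$ complex, for which every simple ideal of $J$ satisfies
$$\gamma\notin\{(j-1)\alpha/2-k:\ 1\le j\le r,\ k=0,1,2,\dots\}.$$
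The operator determines $(J,B)$ up to isomorphism.

**(b)** The positive operators are exactly the type I and type II operators belonging to the following weights. Here the $\Omega_k$ are the cones of simple Euclidean Jordan algebras, and $b_k=\gamma_k-1-(r_k-1)\alpha_k/2>-1$.
$$\text{(I)}\qquad e^{-|y|^2/2}\prod_k(\det X_k)^{b_k}e^{-\operatorname{tr}X_k}\quad\text{on }\ \mathbb R^m\times\prod_k\Omega_k;$$
$$\text{(II)}\qquad \prod_k(\det X_k)^{b_k}\quad\text{on }\ \Big\{X\in\prod_k\Omega_k:\ \sum_k\operatorname{tr}X_k=1\Big\}.$$

By the Jordan–von Neumann–Wigner classification, each $\Omega_k$ is a half-line, a Lorentz cone, a cone of positive definite matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$, or the exceptional 27-dimensional cone.

For $d=3$ there are therefore exactly eight positive families: four Hermite–Laguerre products, the tetrahedron, the ball, and the bounded and unbounded circular cones. This confirms Xu's expectation for $d=3$. In higher dimensions there are families outside his list, such as the real $3\times3$ density matrices for $d=5$.

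**Scope.** Theorem 1 does not list the special complex labels at which $\sigma$ degenerates. Theorem 2(a) does not list the non-semisimple metrized Jordan algebras. Koornwinder polynomials lie outside the problem, since their eigenvalues depend on more than the degree.

## 2. Proof of Theorem 1(a)

### 2.1. The coefficients

Write $\xi_k(z)=q^kz+q^{-k}z^{-1}$. Let $s_i$ invert $z_i$, and let it change the sign of the $i$th coordinate of an exponent vector. By Lagrange interpolation, $C_\nu(z)$ is the value at $z$ of $L\ell$, where
$$\ell(X)=\prod_i\ \prod_{k\in\{-1,0,1\}\setminus\{\nu_i\}}\frac{X_i-\xi_k(z_i)}{\xi_{\nu_i}(z_i)-\xi_k(z_i)}.$$
Interpolation also shows that any finite difference operator is determined by its action on $\mathcal P$. The formula gives
$$C_{s_i\nu}(z)=C_\nu(s_iz),\qquad C_\nu=\frac{N_\nu}{\prod_iD_{\nu_i}(z_i)},\tag{1}$$
where the $N_\nu$ are Laurent polynomials, $N_{\mathbf 1}=F$, and
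$$D_{\pm1}(z)=(1-z^{\pm2})(1-qz^{\pm2}),\qquad D_0(z)=(1-qz^2)(1-qz^{-2}).$$

If $\nu_i=0$, the sum $C_{\nu-e_i}+C_\nu+C_{\nu+e_i}$ has no poles in $z_i\in\mathbb C^*$, because the three Lagrange factors sum to 1. Taking residues gives
$$N_\nu=q(1+q)N_{\nu+e_i}\quad\text{on }z_i=\pm p^{-1}.\tag{2}$$

As $t\to\infty$, we have $(Lx^m)(tz)/(tz)^m\to\lambda_{|m|}$. For $m\in\{0,1,2\}^d$ this is a linear system for the $C_\nu(tz)$, whose matrix tends to the invertible matrix $(q^{\nu\cdot m})$. Hence $C_\nu(tz)$ tends to a constant $c_\nu$, and
$$\sum_\nu c_\nu q^{\nu\cdot m}=\lambda_{|m|}\quad\text{for all }m.$$
Compare $m+e_i$ with $m+e_j$. Independence of characters gives $c_\nu=0$ unless $\nu\in\{0,\pm\mathbf 1\}$.

We may therefore normalize so that $c_{-\mathbf 1}=1$, $c_0=0$ and $c_{\mathbf 1}=\beta$. By (1), $C_\nu(tz)\to c_{-\nu}$ as $t\to0$. In particular,
$$F=1+\big(\text{terms of total degree }1,\dots,4d-1\big)+\beta q^d(z_1\cdots z_d)^4.\tag{3}$$

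For a set $S$ of indices, let $\deg_SF$ be the maximum of $\sum_{i\in S}k_i-\sum_{i\notin S}k_i$ over the monomials $z^k$ of $F$. This degree is additive on products. Applying (1) to the $\nu$ equal to $1$ on $S$ and $-1$ elsewhere gives, for nonempty $S$,
$$\deg_SF\le4|S|,\quad\text{with equality only if }S=\{1,\dots,d\}\text{ and }\beta\ne0.\tag{4}$$

### 2.2. A cubic relation

Put $\theta=q+1+q^{-1}$. Tridiagonality is equivalent to the relations
$$L^3x_i-\theta L^2x_iL+\theta Lx_iL^2-x_iL^3+\beta(q-q^{-1})^2(Lx_i-x_iL)=0.\tag{5}$$
Indeed, the block $V_n\to V_m$ of the left side is that of $x_i$ multiplied by
$$(\lambda_m-\lambda_{n-1})(\lambda_m-\lambda_n)(\lambda_m-\lambda_{n+1}).$$
These are tridiagonal relations in the sense of Terwilliger [15]. Assume them for the rest of Section 2.

Define
$$\Phi(z)=\prod_{k\ge0}C_{\mathbf 1}(q^kz)\quad(q<1),\qquad \Phi(z)=\prod_{k\ge1}C_{\mathbf 1}(q^{-k}z)^{-1}\quad(q>1).$$
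This function is meromorphic on $(\mathbb C^*)^d$ and satisfies $\Phi(z)=C_{\mathbf 1}(z)\Phi(qz)$. The operator $\Phi^{-1}L\Phi$ still satisfies (5). Its coefficients are
$$Y_\nu=C_\nu(z)\Phi(q^\nu z)/\Phi(z),\qquad Y_{\mathbf 1}=1.$$
Each $Y_\nu$ is *tame*, meaning that $Y_\nu(tz)$ has a convergent Laurent expansion at $t=0$, with finite principal part, whose coefficients are Laurent polynomials in $z$.

Let $\nu\ne-\mathbf 1$ have $\nu_i=1-m$ with $m\in\{1,2\}$. Consider the coefficient of $T^{2\cdot\mathbf 1+\nu}$ in the conjugated relation (5). Only the cubic terms contribute. A triple of shifts whose $i$th coordinates have partial sums $k_1,k_2,k_3$ carries the factor
$$\xi_{k_3}-\theta\xi_{k_2}+\theta\xi_{k_1}-\xi_0,$$
evaluated at $z_i$. Use $\xi_{k+3}-\theta\xi_{k+2}+\theta\xi_{k+1}-\xi_k=0$. For the triples $(\nu,\mathbf 1,\mathbf 1)$, $(\mathbf 1,\nu,\mathbf 1)$, $(\mathbf 1,\mathbf 1,\nu)$, the factors are
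$$\xi_{-1}-\xi_0,\quad \xi_2-\xi_0,\quad \xi_2-\xi_3\qquad(m=1),$$
$$\xi_{-2}-\xi_0,\quad(1+\theta)(\xi_1-\xi_0),\quad \xi_1-\xi_3\qquad(m=2).$$
Put $y=p^{1-m}z_i$ and $\delta_k=\xi_{k+1}(y)-\xi_k(y)$. In both cases these three triples contribute a nonzero constant times $\mathcal DY_\nu$, where
$$\mathcal DY=\delta_{-1}Y(z)-(\delta_0+\delta_1)Y(qz)+\delta_2Y(q^2z).$$

**Lemma 3.** Every tame solution of $\mathcal DY=0$ has the form
$$Y=\frac{A+B(y+y^{-1})}{D_0(y)},$$
where $A,B$ are Laurent polynomials, homogeneous of degree 0.

*Proof.* Put $E=\delta_{-1}\delta_0Y$, and note that $\delta_{-1}\delta_0$ is a constant multiple of $D_0(y)$. The equation says that $B=(E(qz)-E(z))/\delta_0$ is invariant under $z\mapsto qz$. Then so is $A=E-B(y+y^{-1})$. A tame invariant function equals its coefficient of $t^0$. ∎

### 2.3. The symbol determines the operator

Suppose that normalized tridiagonal operators $L\ne L'$ have the same symbol. Choose $\nu$ coordinatewise maximal with $C_\nu\ne C'_\nu$. By (1), $\nu\in\{0,1\}^d$, and some $\nu_i$ is 0.

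In a triple of shifts with sum $2\cdot\mathbf 1+\nu$, every shift is at least $\nu$. If one of them equals $\nu$, the other two equal $\mathbf 1$. Subtracting the two relations (5) therefore gives $\mathcal D(Y_\nu-Y'_\nu)=0$. By Lemma 3,
$$D_0(z_i)(Y_\nu-Y'_\nu)=A+Bx_i.$$

By (2) and maximality, $N_\nu-N'_\nu$ vanishes on $z_i=\pm p^{-1}$. The shift $q^\nu$ preserves these two hypersurfaces, so $\Phi(q^\nu z)/\Phi(z)$ has order zero along them. Thus $A\pm(p+p^{-1})B$ vanishes on $z_i=\pm p^{-1}$, and by homogeneity it vanishes identically. So $A=B=0$, a contradiction.

For $d=1$, (3) now finishes the proof. Assume $d\ge2$.

### 2.4. The symbol is a product of binomials

Colour $i$ white and put $m_i=1$ if $C_{\mathbf 1-e_i}\ne0$. Otherwise colour it black and put $m_i=2$. For black $i$, (2) shows that $1-qz_i^2$ divides $F$.

Let $\nu=\mathbf 1-m_ie_i$. In both cases $C_\nu\ne0$, and only permutations of $(\nu,\mathbf 1,\mathbf 1)$ contribute to the coefficient of $T^{2\cdot\mathbf 1+\nu}$. Lemma 3 gives
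$$C_\nu=\frac{E_i}{D_0(y)}\,\frac{\Phi(z)}{\Phi(q^\nu z)},\qquad E_i=A_i+B_i(y+y^{-1})\ne0.\tag{6}$$
Consequently $\Phi(z)/\Phi(q^vz)$ is rational for every $v$ in the lattice $\Lambda$ generated by $\mathbf 1$ and the $m_ie_i$.

The next argument is a variant of the Ore–Sato theorem. Let $\varphi$ be an irreducible factor of $F$ whose zero set $Z$ is not of the form $z_j=\text{const}$. By (3), the lowest homogeneous part of $\varphi$ is a monomial. So $\varphi$ is not homogeneous, and the hypersurfaces $q^kZ$ are distinct. For large $N$,
$$\chi(Z):=\sum_{k\in\mathbb Z}\operatorname{ord}_{q^kZ}F=\operatorname{ord}_{q^{-N}Z}\Phi-\operatorname{ord}_{q^NZ}\Phi.$$
A rational function has order zero along $q^{\pm N}Z$ for large $N$. Hence $\chi(q^vZ)=\chi(Z)>0$ for all $v\in\Lambda$.

Since $F$ has finitely many factors, for each $i$ there are integers $n\ne0$ and $k$ with $q^{ne_i}Z=q^kZ$. Every difference $\mu$ of two exponents of $\varphi$ then satisfies $n\mu_i=k|\mu|$. So all these differences lie on one line, and $\varphi$ is a binomial up to a unit. We conclude that
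$$F=\prod(1-cz^\mu),\qquad c\ne0,\quad\mu\in\mathbb Z^d\text{ primitive},\quad|\mu|>0.$$

### 2.5. The directions are symmetric

Call a primitive $\mu$ with $|\mu|>0$ and at least two nonzero coordinates a *direction*. For a rational function $R\ne0$, let $o_\mu(R)$ be the sum of its orders along the hypersurfaces $z^\mu=\text{const}$. Put $n_\mu=o_\mu(F)/|\mu|$.

The map $v\mapsto o_\mu(\Phi(z)/\Phi(q^vz))$ is additive on $\Lambda$. It vanishes when $v\cdot\mu=0$ and equals $o_\mu(F)$ at $v=\mathbf 1$. Hence
$$o_\mu\big(\Phi(z)/\Phi(q^vz)\big)=n_\mu\,(v\cdot\mu)\in\mathbb Z\qquad(v\in\Lambda).\tag{7}$$
In particular $2n_\mu\in\mathbb Z$. Moreover $n_\mu\in\mathbb Z$ if $|\mu|$ is odd or if the support of $\mu$ is white.

We also have
$$o_\mu(E_i)\,|\mu|\le1.\tag{8}$$
To see this, take a generic $z$ with $y=1$. Then $E_i(tz)=A_i+B_i(t+t^{-1})$ has either no zeros in $\mathbb C^*$ or two zeros with product 1. The factors in direction $\mu$ supply $o_\mu(E_i)|\mu|$ zeros. If there are any, their product is a nonconstant monomial in $z$. So they cannot supply both zeros.

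**Lemma 4.** If $\mu$ is a direction with $\mu_i<0$, then $n_{s_i\mu}=n_\mu$.

*Proof.* Put $\mu'=s_i\mu$ and $k=-\mu_i$, so that $|\mu'|=|\mu|+2k\ge3$. By (8), $o_{\mu'}(E_i)=0$. Let $\nu$ be as in (6).

If $i$ is black, then $C_\nu(z)=C_{\mathbf 1}(s_iz)$ and $\nu\cdot\mu'=|\mu|$. Applying $o_{\mu'}$ to (6) gives $n_\mu|\mu|=n_{\mu'}|\mu|$.

If $i$ is white, then $C_\nu$ is $s_i$-invariant and $\nu\cdot\mu=\nu\cdot\mu'=|\mu|+k$. Applying $o_\mu$ and $o_{\mu'}$ to (6) gives
$$o_\mu(E_i)=(n_{\mu'}-n_\mu)(|\mu|+k).$$
If this is nonzero, (8) forces $o_\mu(E_i)=|\mu|=1$. Then $|\mu|$ and $|\mu'|$ are odd, so $n_\mu$ and $n_{\mu'}$ are integers. Thus $1+k$ divides 1, which is impossible. ∎

### 2.6. Only the directions $e_i+e_j$ occur

By Lemma 4 it suffices to consider a direction $\mu\ge0$ with $n=n_\mu>0$. Let $S$ be its support and $k=|S|$. Every sign change $\mu'$ of $\mu$ with $|\mu'|>0$ has $n_{\mu'}=n$. Together these directions contribute $\sum n|\mu'|^2$ to $\deg_SF$, and every other factor contributes a nonnegative amount. So (4) gives
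$$n\,2^{k-1}\sum_i\mu_i^2\le4k.$$

If $n=1/2$, then $|\mu|$ is even and $S$ contains a black vertex. Its factor $1-qz_i^2$ makes the inequality strict. The only solution is $\mu=e_i+e_j$.

If $n\ge1$, the only additional solution is $k=3$, $n=1$, with all three entries of $\mu$ equal to 1. Here equality holds. So $d=3$, there are no other factors, and
$$F=f(z_1z_2z_3)\Big(1-c_1\frac{z_2z_3}{z_1}\Big)\Big(1-c_2\frac{z_1z_3}{z_2}\Big)\Big(1-c_3\frac{z_1z_2}{z_3}\Big),$$
with $f$ cubic, $f(0)=1$ and $c_j\ne0$. We now exclude this case.

All vertices are white, so $\Lambda=\mathbb Z^3$ and $Y_{e_3}$ is rational. The coefficient of $T^{(2,2,3)}$ in (5), for $i=1$, expresses $\mathcal DY_{e_3}$ through shifts of $E_1/D_0(z_1)$ and $E_2/D_0(z_2)$. It therefore has no pole along any hypersurface $z_1z_2z_3=\text{const}$. Neither does $Y_{e_3}$, since the last such pole in an orbit of $z\mapsto qz$ could not cancel in $\mathcal DY_{e_3}$.

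By (7), $N_{e_3}$ is then divisible by some $1-cz_1z_2z_3$ with $c\ne0$. By (1),
$$N_{e_3}=\Pi R,\qquad\Pi=\prod_{\pm,\pm}(1-cz_3z_1^{\pm1}z_2^{\pm1}),\qquad R\in\mathbb C[x_1,x_2,z_3^{\pm1}].$$
As $t\to0$ we have $C_{e_3}(tz)=O(t)$, so $N_{e_3}(tz)=O(t^{-3})$. Since $\Pi(tz)$ has exact order $t^{-1}$, we get $R(tz)=O(t^{-2})$. Hence the coefficient of $z_3^{-1}$ in $R$ is an affine function of $x_1,x_2$.

On the other hand, at $(z_1,z_2)=(\eta_1/p,\eta_2/p)$ with $\eta_j=\pm1$, (2) gives $R=q^2(1+q)^2F/\Pi$. The coefficient of $z_3^{-1}$ there is $-q(1+q)^2c_3\eta_1\eta_2$. No affine function takes these values at the four points $x_j=\eta_j(p+p^{-1})$. This is a contradiction.

### 2.7. The diagram

We now know that
$$F=\prod_if_i(z_i)\prod_{i<j}f_{ij}(z_iz_j),$$
with polynomial factors of constant term 1.

Suppose $i$ is white. By (6) and (8), $\Phi(z)/\Phi(q^{\mathbf 1-e_i}z)$ has no poles along the hypersurfaces $z_iz_j=\text{const}$. Let $g(z_iz_j)$, with $g(0)=1$, be the polynomial with the same zeros along them. The shift $q^{\mathbf 1-e_i}$ multiplies $z_iz_j$ by $q$, while $q^{\mathbf 1}$ multiplies it by $q^2$. Comparing orders gives $f_{ij}(u)=g(u)g(qu)$.

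Thus $F$ is the symbol of a diagram. Counting only the parts contained in $S$,
$$\deg_SF=2\,\#\text{black vertices}+\#\text{legs}+2\,\#\text{thin edges}+4\,\#\text{thick edges}.$$

**Case $\beta\ne0$.** By (3), $F$ has degree 4 in each variable. By (4), the diagram is connected.

A black vertex on a thick edge can carry no other edge. So if there is a thin edge, all vertices are black, and each carries exactly two edges or legs. This gives a black path or cycle.

If there is no thin edge, replace each black vertex by a white vertex with legs $p$ and $-p$. This does not change $F$. At each vertex, twice the number of edges plus the number of legs is 4. This gives a white path or cycle.

**Case $\beta=0$.** Now (4) is always strict. So the thin edges contain no cycle, and the black vertices form trees.

Let $S$ be a connected component with $u$ white vertices, $c$ black trees and $\ell$ legs. It has $u+c-1+k$ thick edges, where $k\ge0$ is its cycle rank. Then
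$$0>\deg_SF-4|S|=4k+2c+\ell-4.$$
So $k=0$ and $2c+\ell\le3$, and the diagram is an allowed forest. ∎

## 3. Proof of Theorem 1(b) and (c)

### 3.1. Construction

We use two half steps, as in the one-variable factorization of Kalnins and Miller [12].

Divide the legs into two classes. Let $G$ and $H$ each contain one factor $1-az_iz_j$ for every thick edge. A leg in the first class contributes $1-az_i$ to $G$. A leg in the second class contributes $1-az_i/p$ to $H$. Let $F_0$ be the product of the thin-edge factors.

For a set $U$ of vertices, let $\mathcal S_Uh$ be the sum of $h/\prod_{i\in U}(1-z_i^2)$ over all inversions of the variables in $U$. It sends Laurent polynomials to Laurent polynomials invariant under these inversions. Put
$$M_Gf=\mathcal S_{\rm white}\big(G(z)f(pz)\big),\qquad L_{G,H}f=\mathcal S_{\rm black}\big(F_0\,M_GM_Hf\big).$$
Then $L_{G,H}$ preserves $\mathcal P$. It is an Askey–Wilson operator with symbol
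$$F_0(z)G(z)H(pz)\prod_{i\ \rm black}(1-qz_i^2)=F.$$

### 3.2. Action on leading terms

Expand the sums, replace $z$ by $tz$, and let $t\to\infty$. Let $U_0$ be the set of uninverted black vertices. The outer coefficient has degree
$$2\,\#\{\text{thin edges in }U_0\}-2|U_0|.$$
A half step with uninverted white set $U$ has degree
$$2\,\#\{\text{thick edges in }U\cup U_0\}+\#\{\text{legs of its class in }U\cup U_0\}-2|U|.$$
Terms of negative total degree do not affect the action on $\mathcal P_n/\mathcal P_{n-1}$. The term with all variables inverted contributes $q^{-n}$.

*Paths and cycles.* For a white path, put one leg from each end in each class. For white paths and cycles, a half step then has negative degree unless $U$ is empty or the whole vertex set. So $M_G$ and $M_H$ act on leading terms as $p^{-n}+gp^n$ and $p^{-n}+hp^n$, with constants $g,h$. Take $L=L_{G,H}-g-h$. For black paths and cycles, the same count applied to $U_0$ shows that $L=L_{G,H}$ acts as $q^{-n}+\beta q^n$.

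*Trees with black vertices.* Assign each thick edge to its endpoint farther from the black subtree. This assignment is injective, so, ignoring the leg, each half step has degree at most 0. If $U_0\ne\emptyset$, the outer degree is at most $-2$. If $U_0=\emptyset$, a half step with $U\ne\emptyset$ has degree at most $-2$. The leg adds at most 1. Hence $L=L_{G,H}$ acts as $q^{-n}$.

*White trees.* Let the legs have labels $a,b,c$, using zero for missing legs. A half step with at most one leg acts as $p^{-n}$. With the legs $a,b$, the operator $M_G$ acts as $p^{-n}+abQ_n$ for some operator $Q_n$, and $M_H$ acts as $p^{-n}+q^{-1}abQ_n$. Indicating the two classes by subscripts, put
$$L=\frac{L_{ab\mid c}-qL_{c\mid ab}}{1-q}.$$
The $Q_n$ terms cancel, so $L$ acts as $q^{-n}$. Its symbol is still $F$.

*Forests.* Take the product of the operators of the trees.

In every case $L$ acts on leading terms as $q^{-n}+\beta q^n$. These numbers are distinct under the hypothesis of (b).

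### 3.3. Symmetry

Let $q<1$, and first let all labels satisfy $|a|<p$. Integrals are over the unit torus. Put $\Theta=F_0Gw/\prod_i(1-z_i^2)$.

The white vertices and thick edges contribute to $\Theta$ the factors
$$(qz_i^2,z_i^{-2};q)_\infty,\qquad \big(aqz_iz_j,\ a/(z_iz_j),\ az_i/z_j,\ az_j/z_i;\ q\big)_\infty^{-1},$$
which are invariant under $z\mapsto1/(pz)$. The black vertices and thin edges contribute the same factors with $q^2$ in place of $q$. Their product $\omega$ is invariant under $z\mapsto1/(qz)$. The two classes of legs contribute $(aqz_i,a/z_i;q)_\infty^{-1}$ and $(az_i,a/z_i;q)_\infty^{-1}$. It follows that
$$\Theta\big(1/(pz)\big)=\omega(z/p)\,w'(z)\,\frac{H(z)}{\prod_{i\ \rm white}(1-z_i^2)}.$$
Here $w'$ is the product of the white-vertex, thick-edge and leg factors of $w$, with leg labels changed to $ap$ in the first class and to $a/p$ in the second.

The function $\Theta$ is holomorphic near the tori $|z_1|=\dots=|z_d|=r$ for $1\le r\le1/p$. We may therefore move the contour and substitute $z\mapsto1/(pz)$. For $f,g\in\mathcal P$ this gives
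$$\begin{aligned}\int(L_{G,H}f)\,g\,w&=2^d\int\Theta(z)\,(M_Hf)(pz)\,g(z)\\&=2^d\int\Theta\big(1/(pz)\big)\,(M_Hf)(1/z)\,g(pz)\\&=2^{\#\rm black}\int\omega(z/p)\,w'(z)\,(M_Hf)(1/z)\,(M_Hg)(z).\end{aligned}$$
Both $\omega(z/p)$ and $w'(z)$ are invariant under $z\mapsto1/z$. So the last expression is symmetric in $f$ and $g$.

Hence $L$ is symmetric for $w$. By analyticity in the labels, this holds whenever all $|a|<1$. For real labels in this range, $w>0$ almost everywhere and $|\beta|<q^{-1}$, so the eigenvalues are distinct. This proves (c).

In particular (5) holds for these parameters. Its coefficients are polynomial in the labels and rational in $p$. So (5) holds for all parameters, which proves (b). ∎

### 3.4. An explicit basis for the cycle

Assume the hypotheses of (c). On a white cycle, let $a_1$ label the edge from $d$ to $1$, and let $a_{k+1}$ label the edge from $k$ to $k+1$. Put $A_k=a_1\cdots a_k$ and $N_k=n_1+\dots+n_k$. Let $p_n$ and $C_n$ be the Askey–Wilson and continuous $q$-ultraspherical polynomials. Then
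$$C_{n_d}\big(\tfrac{x_d}2;A_dq^{N_{d-1}}\,\big|\,q\big)\prod_{k=1}^{d-1}p_{n_k}\Big(\tfrac{x_k}2;\ A_kq^{N_{k-1}}z_d,\ \frac{A_kq^{N_{k-1}}}{z_d},\ a_{k+1}z_{k+1},\ \frac{a_{k+1}}{z_{k+1}}\,\Big|\,q\Big),$$
for $N_d=n$, form an orthogonal basis of $V_n$.

Indeed, for fixed $z_d$ the weight is a Gasper–Rahman weight in $d-1$ variables. By [7, (2.2)–(2.4)], integrating these variables gives orthogonality in $n_1,\dots,n_{d-1}$. What remains is a nonzero constant times the $q$-ultraspherical weight
$$(z_d^{\pm2};q)_\infty\big/(A_dq^{N_{d-1}}z_d^{\pm2};q)_\infty.$$
Each $p_{n_k}$ is a polynomial in $x$, by symmetry in its parameters. Every term of its defining sum [7, (1.9)] is $O(t^{n_k})$ under $z\mapsto tz$ as $t\to\infty$, so its total degree is at most $n_k$. A dimension count finishes the proof.

## 4. Proof of Theorem 2

We use standard structure theory [5, 11]. In particular, finite-dimensional simple Jordan algebras are unital, and the simple complex ones are complexifications of simple Euclidean ones.

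### 4.1. Symmetry is equivalent to the Jordan identity

Normalize $\lambda_0=0$ and put $c=\lambda_2/2-\lambda_1$. Admissibility gives $\Gamma(u,v)\equiv c\,uv\pmod{\mathcal P_1}$ for $u,v\in\mathcal P_1$, and $\lambda_n=n\lambda_1+cn(n-1)$.

If $c=0$, scale so that $\lambda_1=-1$, and take $J=V_1$. The type I formulas then define a commutative product and a symmetric form $B$ on $J$.

If $c\ne0$, scale so that $c=-1$, and put
$$J=\mathcal P_1,\quad e=1,\quad \kappa=-\lambda_1,\quad u\circ v=\Gamma(u,v)+uv,\quad B(u,v)=\kappa\,\sigma(u\circ v).$$
The type II formulas hold. The eigenvalues are distinct exactly when $\kappa\notin\{0,-1,\dots\}$. Both constructions are intrinsic, which gives the uniqueness statement in (a).

The $V_n$ are mutually orthogonal exactly when $L$ is symmetric for $\sigma$. This is equivalent to
$$\sigma\big(\Gamma(u,f)+fLu\big)=0\qquad(u\in\mathcal P_1,\ f\in\mathcal P).\tag{9}$$
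Necessity follows from $\sigma(L(uf))=0$. Conversely, suppose any normalized functional satisfies (9). Taking $u=x_i$, $f=g\,\partial_ih$ and summing gives $\sigma(gLh)=-\sigma(\Gamma(g,h))$. So $L$ is symmetric, and the functional is the projection onto $V_0$.

Equation (9) shows that on $V_1$ the form $B(u,v)$ equals $\sigma(uv)$ in type I and $\kappa(\kappa+1)\sigma(uv)$ in type II. In type II, moreover, $B(e,V_1)=0$ and $B(e,e)=\kappa$. So $B$ is nondegenerate when $L$ is orthogonal.

Define a formal series $K(v)$ on $J$, without constant or linear term, by
$$\exp K(v)=\sum_n\frac{\sigma(v^n)}{n!}\quad\text{(I)},\qquad \exp\big(B(e,v)+K(v)\big)=\sum_n\frac{(\kappa)_n\,\sigma(v^n)}{n!}\quad\text{(II)}.$$
Here $v^n$ is the ordinary power and $(\kappa)_n$ is the rising factorial. Taking $f=v^n$ turns (9), in both types, into the same equation:
$$dK_v(u-u\circ v)=B(u,v).\tag{10}$$
Equivalently, $dK_v(u)=\sum_{k\ge0}B(R_v^ku,v)$. So (10) is solvable exactly when each of these homogeneous one-forms is closed.

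For $k=1$, the potential must be $\frac13B(v\circ v,v)$. This gives $B(u\circ v,v)=B(u,v\circ v)$, which by polarization is the invariance of $B$.

Put $v^{[k+1]}=R_v^kv$. The $k$th form is now $B(u,v^{[k+1]})$. It is closed exactly when the derivative of $v\mapsto v^{[k+1]}$ is self-adjoint. For $k=3$ that derivative is
$$R_{v^{[3]}}+R_vR_{v\circ v}+2R_v^3.$$
Every $R_w$ is self-adjoint, so the condition is $[R_v,R_{v\circ v}]=0$. Thus $(J,B)$ is a metrized Jordan algebra.

Conversely, in a Jordan algebra all the $R_{v^{[j]}}$ commute. The derivative of every power map is a polynomial in them and is therefore self-adjoint. So (10) has the solution
$$K(v)=\sum_{n\ge2}\frac{B(v,v^{[n-1]})}{n}.\tag{11}$$
It defines a functional on $\operatorname{Sym}J$ satisfying (9). In type II, the case $u=e$ reads $(n+\kappa)\sigma((e-1)v^n)=0$, so the functional descends to $\mathcal P$.

It remains to decide when $\sigma$ is nondegenerate, or positive definite, on every $\mathcal P_n$.

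### 4.2. Reduction of type II to type I

For type II, define $\widehat\sigma(f)=(\kappa)_n\sigma(f)$ on $\operatorname{Sym}^nJ$. By the generating functions above, $\widehat\sigma$ is a translate of the type I functional of $(J,B)$.

Let $H_m\subset\operatorname{Sym}^mJ$ be the homogenization of $V_m$. Then $\operatorname{Sym}^nJ=\bigoplus_{m\le n}e^{n-m}H_m$. The spaces $\mathbb C[e]H_m$ are mutually orthogonal for $\widehat\sigma$, and for $h,h'\in H_m$,
$$\widehat\sigma(e^khh')=(\kappa+2m)_k\,(\kappa)_{2m}\,\sigma(hh').$$
The numbers $(\kappa+2m)_k$ are Laguerre moments. Their monic orthogonal polynomials have squared norms $j!\,(\kappa+2m)_j\ne0$.

Hence the type II operator is orthogonal exactly when the type I operator is. If $\kappa>0$, the same holds for positivity.

### 4.3. Simple algebras

Take type I with $J$ simple. By (11),
$$K(v)=-\gamma\log\det(e-v)-\gamma\operatorname{tr}v.$$
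For $u\in J$, put $v=u-u^{[2]}+u^{[3]}-\cdots$ and $G_u=\exp(v-K(v))$. This is a formal series in $u$ with coefficients in $\mathcal P$.

Let $\mathcal E$ be the Euler operator in $u$. Then $\mathcal Ev=v-v\circ v$, and (10) gives $\mathcal EK(v)=B(v,v)$. Therefore
$$LG_u=\big(v\circ v+B(v,v)-v\big)G_u=-\mathcal EG_u.$$
The part of $G_u$ of degree $n$ in $u$ has leading term $u^n/n!$. So its coefficients form a basis of $V_n$. Their Gram matrices are generated by
$$\sigma(G_uG_{u'})=\left[\frac{\det(e-v-v')}{\det(e-v)\det(e-v')}\right]^{-\gamma}=\big[\det u\,\det(u^{-1}-u')\big]^{-\gamma}.$$
The last step uses $e-v-v'=(e+u')^{-1}-(e+u^{-1})^{-1}$ and Hua's identity $\det(a^{-1}-b^{-1})=\det(b-a)/(\det a\det b)$.

The Faraut–Korányi expansion [5, 6] states that the last expression equals
$$\sum_{m_1\ge\dots\ge m_r\ge0}\ \prod_{j=1}^r\big(\gamma-(j-1)\alpha/2\big)_{m_j}\ K_{\mathbf m}(u,u').$$
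Here the $K_{\mathbf m}$ are the reproducing kernels of nonzero spaces of homogeneous polynomials of degree $|\mathbf m|$, whose orthogonal sum for the Fischer product is the whole polynomial ring.

So $L$ is orthogonal exactly under the condition in (a). For Euclidean $J$, it is positive exactly when $\gamma>(r-1)\alpha/2$.

### 4.4. The remaining part imposes no condition

If $I$ is an ideal, then $I^\perp$ is an ideal and $I\circ I^\perp=0$. A simple ideal is an orthogonal direct summand, since multiplication by its unit is a self-adjoint projection onto it. On an orthogonal direct sum, (11) makes the type I functional a product. The next lemma therefore completes the proof of (a).

**Lemma 5.** If the complex metrized Jordan algebra $J$ has no simple ideal, then its type I operator is orthogonal.

*Proof.* An algebra with zero product gives products of Hermite polynomials. In general, induct on $\dim J$. Let $I$ be a minimal nonzero ideal. If $I\cap I^\perp=0$, then $I$ is a direct summand that is not simple. So it has zero product, and induction applies to $I^\perp$.

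Otherwise $I\subset I^\perp$. Write $J=I\oplus W\oplus I'$, where $I^\perp=I\oplus W$ and $I'$ is isotropic and orthogonal to $W$. Let $g_t$ act on the three summands by $t^{-1},1,t$. It is an isometry of determinant 1.

The symmetric trilinear form $C(u,v,w)=B(u\circ v,w)$ vanishes when one argument is in $I$ and another is in $I^\perp$. Hence $C(g_t\cdot,g_t\cdot,g_t\cdot)$ converges as $t\to0$. The limit algebra is the orthogonal sum of $I^\perp/I$ and an algebra with zero product.

By (11), the Gram determinant on $\mathcal P_n$ is polynomial in $C$. It is unchanged by $g_t$, because $\det g_t=1$. So it equals the Gram determinant of the limit algebra. By induction, it suffices to show that $I^\perp/I$ has no simple ideal.

Suppose $S$ were one. Lift its unit to $c_0\in I^\perp$. Since $I\circ I^\perp=0$, the element $c=c_0\circ c_0$ is an idempotent. The operator $R_c$ is zero on $I$ and on $J/I^\perp$, and it projects $I^\perp/I$ onto $S$. Thus it has no eigenvalue $1/2$. By the Peirce decomposition, its 1-eigenspace is an ideal of $J$ isomorphic to $S$. This is a contradiction. ∎

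### 4.5. Positivity

Let $L$ be positive. We first show that $\kappa>0$ in type II.

The series (11) converges near 0, so $|\sigma(x_i^n)|\le C^n$ for some $C$. A positive functional with this bound is integration against a compactly supported measure. Since $-\lambda_n\ge-M$ for some $M$, we have
$$\sigma(\Gamma(f,f))\ge-M\sigma(f^2)$$
for real polynomials $f$. By $C^1$ approximation, this holds for real smooth $f$.

Take a real $u\in V_1\setminus\{0\}$, and add the inequalities for $\cos tu$ and $\sin tu$. This gives
$$t^2\kappa\,\sigma(u^2)=t^2\sigma(\Gamma(u,u))\ge-M\quad\text{for all }t.$$
Since $\kappa\ne0$, we conclude that $\kappa>0$.

By Section 4.1, $B$ is now positive definite in both types. So the real algebra $J$ is an orthogonal sum of minimal ideals. Each is either a line with zero product or a simple Euclidean Jordan algebra. In type II only the latter occur, because $J$ is unital. By Sections 4.2 and 4.3, positivity is equivalent to $\gamma_k>(r_k-1)\alpha_k/2$ for every simple summand.

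Finally, identify $v$ with the linear function $\operatorname{tr}(v\circ X)$. For $\gamma>(r-1)\alpha/2$ and small $v$, Gindikin's integral [5, Chapter VII] is
$$\int_\Omega e^{\operatorname{tr}(v\circ X)-\operatorname{tr}X}(\det X)^{\gamma-1-(r-1)\alpha/2}\,dX=\text{const}\cdot\det(e-v)^{-\gamma}.$$
Together with the Gaussian integral for the zero summands, this identifies the type I functional with weight (I), up to translation.

For type II, write $X=tX'$ with total trace $\operatorname{tr}X'=1$. The radial density is proportional to $t^{\kappa-1}e^{-t}$, where $\kappa=\sum_kr_k\gamma_k$, and its moments are $(\kappa)_n$. The relation $\widehat\sigma=(\kappa)_n\sigma$ therefore identifies $\sigma$ with weight (II). This proves (b). ∎
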